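\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\av}{av}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title{On the maximum degree of dense induced subgraphs\\ of the Kneser graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be a family of $m\ge\frac12\binom nk$ vertices of the Kneser graph $K(n,k)$, where $k\ge3$, and let $t$ be the least integer with $\binom tk\ge m$. Chau, Ellis, Friedgut and Lifshitz conjectured that the maximum degree of the subgraph induced by $\F$ can be minimized using only $t$ of the $n$ points. We prove this for $n\ge Ck^2$, where $C$ is an absolute constant. In fact, every minimizer is of this form.

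In the wider range $n\ge Ck$, we show that the least possible maximum degree is
\[
\left(1+o\left(k^2/n^2\right)\right)\binom{t-k}{k}\frac{m}{\binom tk}
\]
as $k/n\to0$, uniformly in $k$ and $m$. It follows that the minimum jumps each time $m$ passes a number of the form $\binom tk$, and we find the asymptotic size of every jump. When $m=\binom tk$ the minimum is exactly $\binom{t-k}k$, and only complete families attain it. We also give a counterexample to the exact form of the companion conjecture for sparse families.

The proof combines a change of measure with the tail inequality that Chi, Sun and Wang recently proved in their work on the Erd\H{o}s Matching Conjecture.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\binom Xk$ be the family of all $k$-element subsets of a set $X$. The \emph{Kneser graph} $K(n,k)$ has vertex set $\binom{[n]}k$, and its edges are the pairs of disjoint sets. For $\F\subseteq\binom{[n]}k$, let $\Delta(\F)$ be the maximum degree of the subgraph induced by $\F$. A \emph{star} consists of all $k$-sets containing a given point, and a \emph{clique} is a family of the form $\binom Xk$.

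How small can $\Delta(\F)$ be, given $|\F|$? Friedgut raised this question after Huang's proof of the sensitivity conjecture \cite{huang}, and it was studied by Frankl and Kupavskii \cite{FK} and by Chau, Ellis, Friedgut and Lifshitz \cite{CEFL}. The latter authors answered it asymptotically for families of about the size of a union of $s$ stars, when $n\ge10000ks^5$. They found that the answer jumps just after the size of each union of stars. All of these families are sparse. For dense families, they proposed the following.

\begin{conjecture}[Dense minimizer, \cite{CEFL}]\label{conj:dense}
Let $\frac12\binom nk\le m\le\binom nk$, and let $t$ be least with $\binom tk\ge m$. Then the minimum of $\Delta(\F)$ over all $m$-element families $\F\subseteq\binom{[n]}k$ is attained by a subfamily of $\binom{[t]}k$.
\end{conjecture}

We determine this minimum for all $m$ in the conjectured range and all $n\ge Ck$, accurately enough to detect its jumps. We also prove the conjecture for $n\ge Ck^2$.

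\begin{notation}
Throughout, $p=k/n$, $N_j=\binom jk$ and $D_j=\binom{j-k}k$, so $K(j,k)$ has $N_j$ vertices and is $D_j$-regular. Given $m$, we let $t$ be least with $N_t\ge m$, and we put
\[
r=N_t-m,\qquad \Delta^*(m)=\frac{mD_t}{N_t}.
\]
If $m\ge N_n/2$, then $t\ge n/2$ and $r/N_t<k/t\le2p$.
\end{notation}

\begin{theorem}\label{thm:main}
For each $\varepsilon>0$ there is a $C$ such that the following holds whenever $k\ge3$ and $n\ge Ck$. If $\F\subseteq\binom{[n]}k$ has size $m\ge\frac12\binom nk$, then
\[
\Delta(\F)\ge\left(1-\varepsilon\,\frac kn\cdot\frac r{N_t}\right)\Delta^*(m).
\]
If $m=\binom tk$, then $\Delta(\F)\ge\binom{t-k}k$, with equality only when $\F$ is a clique.
\end{theorem}

The relative error here is at most $2\varepsilon p^2$. In Section~\ref{sec:upper} we give a matching upper bound of $(1+o(p^2))\Delta^*(m)$. The jumps of $\Delta^*$ have relative size of order $p^2$, because
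\begin{equation}\label{eq:ratio}
\frac{D_{j-1}}{N_{j-1}}=\left(1-\frac{k^2}{(j-k)^2}\right)\frac{D_j}{N_j}.
\end{equation}
Applying Theorem~\ref{thm:main} with $m=N_t+1$ therefore gives the following.

\begin{corollary}\label{cor:jump}
For each $\varepsilon>0$ there is a $C$ such that the following holds. Let $k\ge3$, $n\ge Ck$ and $\frac12\binom nk\le\binom tk<\binom nk$. Then every $\F\subseteq\binom{[n]}k$ with more than $\binom tk$ members has a member which is disjoint from at least
\[
\left(1+(1-\varepsilon)\frac{k^2}{t^2}\right)\binom{t-k}k
\]
of the others.
\end{corollary}

Thus there are about $(1-2^{-1/k})n$ jumps in this range. By the upper bound, $1-\varepsilon$ cannot be replaced by $1+\varepsilon$. Our second theorem describes the minimizers.

\begin{theorem}\label{thm:structure}
For each $\varepsilon>0$ there is a $C$ such that the following holds. Let $k\ge3$ and $m\ge\frac12\binom nk$, and let $\F$ minimize $\Delta(\F)$ among the $m$-element subfamilies of $\binom{[n]}k$.
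\begin{enumerate}
\item[(i)] If $n\ge Ck$, then some $t$-set contains all but at most $\varepsilon r$ members of $\F$.
\item[(ii)] If $n\ge Ck^2$, then some $t$-set contains every member of $\F$. In particular, Conjecture~\ref{conj:dense} holds for $n\ge Ck^2$.
\end{enumerate}
\end{theorem}

For $n<Ck^2$ we do not obtain the exact statement of Conjecture~\ref{conj:dense} for every $m$, and this remains open.

We omit $k=2$. In that case one seeks a graph of given order and size which maximizes the least degree sum of an edge. This is a problem of Erd\H{o}s, solved by Jendrol' and Schiermeyer \cite{JS}.

For larger $k$, the closest earlier results concern the number of edges induced by $\F$. Das, Gan and Sudakov \cite{DGS} showed that $\binom{[n-s]}k$ induces the fewest edges for its size if $n>108k^2s(k+s)$. Balogh, Das, Liu, Sharifzadeh and Tran \cite{BDLST} obtained the same conclusion for $n\ge Ck^2s^3$. Cliques induce regular graphs, so these results give Conjecture~\ref{conj:dense} for those particular sizes, as observed in \cite{CEFL}. All of those sizes correspond to densities close to $1$.

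\subsection*{Proof strategy}

By enlarging the ground set we may assume that $\F$ has density about $1/2$. Give each point a weight proportional to its degree in $\F$. As in \cite{CEFL}, we expand the indicator of $\F$ in the eigenspaces of the Kneser graph. If $\Delta(\F)$ is small, this shows that almost every member of $\F$ has large total weight.

The total weight of a random $k$-set behaves like a sum of independent, identically distributed, non-negative variables. A theorem of Chi, Sun and Wang \cite{CSW} gives the sharp upper tail of such a sum. The weights of a clique are extremal for tail probabilities above roughly $0.63$, but they are not extremal at $1/2$.

The main step (Section~\ref{sec:unpopular}) bridges this gap. Since our weights are the degrees of $\F$ itself, we can bound from below how much the density of $\F$ increases when we sample heavy points more often. We tilt the distribution until the density reaches the range where cliques are extremal. This gives a contradiction unless $\F$ is close to a clique. We then improve the approximation until a direct count of disjoint pairs is accurate enough.

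\section{Upper bounds, and the sparse minimizer conjecture}\label{sec:upper}

\begin{lemma}\label{lem:upper}
Let $k\ge3$ and $N_n/2\le m\le N_n$. There is an $m$-element family $\F\subseteq\binom{[t]}k$ with $\Delta(\F)\le(1+o(p^2))\Delta^*(m)$ as $p\to0$, uniformly in $k$ and $m$.
\end{lemma}

\begin{proof}
Note that $\Delta^*(m)\ge D_t/2$. For $k\ge5$, choose $\F$ uniformly among the $m$-element subfamilies of $\binom{[t]}k$. The number of neighbours in $\F$ of a fixed $k$-subset of $[t]$ is hypergeometric with mean $\Delta^*(m)$. By Hoeffding's inequality \cite{hoeffding}, it exceeds its mean by $\sqrt{D_t\ln N_t}$ with probability at most $N_t^{-2}$. So for some $\F$ this happens for no set. Since $\ln N_t\le k\ln(e/p)$ and $D_t\ge(3p)^{-k}$, we have $\sqrt{D_t\ln N_t}=o(p^2D_t)$.

For $k\in\{3,4\}$, choose $\HH\subseteq\binom{[t]}k$ of size $r$ with the least sum of squared degrees. Its degrees differ by at most $1$, since otherwise we could replace a point of high degree by a point of low degree in one of its members. Hence a $k$-set meets at most $k\lceil kr/t\rceil$ members of $\HH$. For $\F=\binom{[t]}k\setminus\HH$, using $D_t/N_t=1-k^2/t+O(t^{-2})$, we get
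\[
\Delta(\F)\le D_t-r+k^2r/t+k=\Delta^*(m)+O(t^{k-3}).
\]
This suffices, as $p^2D_t$ has order $t^{k-2}$.
\end{proof}

Conjecture~\ref{conj:dense} arose in \cite{CEFL} alongside a \emph{sparse minimizer conjecture}. Let $\mathcal U$ be the family of $k$-sets meeting $[s+1]$, and let $m$ lie between the size of a union of $s$ stars and $|\mathcal U|$. That conjecture says that, for $n$ large in terms of $k$ and $s$, there is a minimizer $\F\subseteq\mathcal U$ of size $m$ with two further properties. First, it contains every set with at least two points in $[s+1]$. Second, its links
\[
\F_i=\{A\setminus\{i\}:A\in\F,\ A\cap[s+1]=\{i\}\}
\]
satisfy $|\F_i\triangle\F_j|\le1$ for all $i,j\in[s+1]$. This is too much to ask.

\begin{example}[A counterexample for all $k\ge3$ and $s\ge2$]
Let $n$ be large and let $m=|\mathcal U|-(s+1)(k-1)$. In the graph induced by $\mathcal U$, the sets with exactly one point in $[s+1]$ have a common degree $d$. All other sets have degree $d-\Omega(n^{k-1})$.

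Suppose that $\F$ has the conjectured form. The numbers of $(k-1)$-subsets of $[n]\setminus[s+1]$ missing from its links differ by at most $1$ and have average $k-1$. So the links have equal size, and hence they coincide. Let $\HH$ consist of the $k-1$ sets that they miss.

Some $(k-1)$-set $B\notin\HH$ outside $[s+1]$ meets every member of $\HH$. Indeed, if the members of $\HH$ are pairwise disjoint, take one point from each. Otherwise at most $k-2$ points meet them all, and there are many ways to extend these points to a $(k-1)$-set. Now $B\cup\{1\}$ belongs to $\F$ and has degree $d$.

On the other hand, we may delete $k-1$ sets from each link of $\mathcal U$ so that all the deleted $(k-1)$-sets are pairwise disjoint. Every set with exactly one point in $[s+1]$ then loses at least $(s-1)(k-1)$ neighbours. The resulting family has size $m$ and maximum degree less than $d$, so $\F$ is not a minimizer.
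\end{example}

This example does not rule out an approximate version of the sparse conjecture.

\section{Background on the Kneser spectrum and on tail inequalities}

\subsection{The spectrum of the Kneser graph}

Expectations, inner products and norms on $\binom{[n]}k$ refer to the uniform probability measure. For $\varphi:[n]\to\mathbb R$, we write $\av(\varphi)$ for its average over $[n]$, and $\varphi(A)=\sum_{i\in A}\varphi(i)$. Put
\[
\rho=\frac k{n-k},\qquad c_0=\frac{n-1}{n-k}.
\]
If $\av(\varphi)=0$, then $\EE\,\varphi(A)^2=k\av(\varphi^2)/c_0$.

Let $Tg(A)$ be the average of $g$ over the $D_n$ sets disjoint from $A$. By a theorem of Lov\'asz \cite{lovasz}, every $g$ has an orthogonal decomposition $g=\EE g+g_1+\cdots+g_k$, where $g_j$ is an eigenvector of $T$ with eigenvalue $(-1)^j\binom{n-k-j}{k-j}/D_n$. This eigenvalue has absolute value at most $\rho^j$. Therefore
\begin{align}
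\|Tg-\EE g+\rho g_1\|&\le\rho^2\|g\|,\label{eq:linearize}\\
\langle g,Tg\rangle&\ge(\EE g)^2-\rho\|g_1\|^2-\rho^3\|g\|^2.\label{eq:quadratic}
\end{align}
The linear part is explicit (see \cite[Section 4.1]{CEFL}). If $b(i)=\EE[g(A)\mid i\in A]-\EE g$, then $\av(b)=0$ and
\begin{equation}\label{eq:levelone}
g_1(A)=c_0\,b(A),\qquad k\av(b^2)\le\|g_1\|^2\le\|g-\EE g\|^2 .
\end{equation}

\begin{lemma}[{\cite[Section 4.1]{CEFL}}]\label{lem:CEFL}
Let $n\ge2k+1$, and let $h$ be the indicator of a family of density $\delta>0$ which has density at most $\gamma$ in every star. Then $\zeta=\|h_1\|^2/\delta$ satisfies $\zeta^3\le c_0^3\gamma^2+3c_0^2\zeta\delta$.
\end{lemma}

\subsection{Tail inequalities}

We use Bennett's inequality \cite{bennett}, which holds for sampling without replacement by \cite[Theorem 4]{hoeffding}. We need only the following case. If $\av(\varphi)=0$ and $\varphi\le\beta$, where $\beta>0$, then
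\begin{equation}\label{eq:bennett}
\PP(\varphi(A)\ge2\beta)\le\left(\frac{e\,k\av(\varphi^2)}{2\beta^2}\right)^2 .
\end{equation}
The next lemma lets us sample with replacement even when $k$ is much larger than $\sqrt n$.

\begin{lemma}\label{lem:coupling}
Let $X_1,X_2,\ldots$ be independent and uniform on $[n]$, and let $A$ consist of the first $k$ distinct values among them. Then $A$ is a uniform $k$-set, and for every $\varphi:[n]\to\mathbb R$,
\[
\EE\Big(\sum_{i=1}^k\varphi(X_i)-\varphi(A)\Big)^2\le2p\cdot k\av(\varphi^2).
\]
\end{lemma}

\begin{proof}
Uniformity follows from symmetry. For the inequality we may assume that $\av(\varphi)=0$. Let $Y_j$ count the occurrences of $j$ among $X_1,\ldots,X_k$, and put $\xi_j=Y_j-\one_{j\in A}$. Then $\xi_j=Y_j-1$ if $Y_j\ge1$, and otherwise $\xi_j\in\{0,-1\}$. Since $\EE\xi_j=0$,
\[
\EE\xi_j^2=\EE(Y_j-1)_+^2+\EE(Y_j-1)_+=\EE\,Y_j(Y_j-1)\le p^2.
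\]
The $\xi_j$ are exchangeable and sum to zero. Hence $\EE(\sum_j\varphi(j)\xi_j)^2=\frac n{n-1}\EE\xi_1^2\sum_j\varphi(j)^2$, and the bound follows.
\end{proof}

Our main external tool was conjectured by \L uczak, Mieczkowska and \v Sileikis \cite{LMS}.

\begin{theorem}[Chi--Sun--Wang \cite{CSW}]\label{thm:CSW}
Let $Y_1,\ldots,Y_k$ be independent, identically distributed, non-negative random variables with mean $x\le1/k$. Then
\[
\PP(Y_1+\cdots+Y_k\ge1)\le\max\{1-(1-x)^k,\ (kx)^k\}.
\]
\end{theorem}

We need it only where the second term is the larger. For the rest of the paper, fix three constants according to the value of $k$:
\[
\begin{array}{c|ccc}
 &\theta&\sigma&M\\\hline
3\le k\le6&0.638&0.59&1.75\\
k\ge7&0.636&0.64&1.84
\end{array}
\]

\begin{corollary}\label{cor:tail}
Let $k\ge3$, and let $W_1,\ldots,W_k$ be independent copies of a bounded random variable $W\ge d$. If $\PP(W_1+\cdots+W_k\ge ky)\ge\pi\ge\theta-10^{-4}$, then
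\[
y-d\le(\EE W-d)\,\pi^{-1/k}.
\]
\end{corollary}

\begin{proof}
We first check that
\begin{equation}\label{eq:theta}
(1-\theta^{1/k}/k)^k\ge1-\theta+10^{-4}.
\end{equation}
For $k=3,4,5,6$, the left side exceeds $0.3625$, $0.3636$, $0.3644$, $0.3649$ respectively. For $k\ge7$ we have $\theta<e^{-0.45}$, so $\theta^{1/k}/k\le1/(k+0.45)$. Now use $-\ln(1-1/x)\le(x(x-1))^{-1/2}$ for $x>1$. The left side of \eqref{eq:theta} is then at least
\[
\exp\Big(-k\big/\sqrt{(k+0.45)(k-0.55)}\Big)\ge e^{-1.01}>0.3642.
\]

The function $\zeta\mapsto\zeta^k+(1-\zeta/k)^k-1$ is convex on $[0,1]$ and vanishes at $0$. By \eqref{eq:theta} it is non-negative at $(\theta-10^{-4})^{1/k}$, and hence also at $\pi^{1/k}$. So both terms in Theorem~\ref{thm:CSW} are less than $\pi$ whenever $kx<\pi^{1/k}$. We may assume that $y>d$, and we apply that theorem to $Y_i=(W_i-d)/(k(y-d))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

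We consider sequences of parameters $(n,k,m)$ and families $\F$ with $k\ge3$ and $p\to0$. The value of $k$ may vary along the sequence. Asymptotic notation refers to this sequence, and is uniform over the points and subsets of $[n]$ that appear. Write $\mu=m/N_n$. Both theorems follow from the next statement.

\begin{proposition}\label{prop:key}
Suppose that $\frac12\le\mu\le\frac12+O(p)$ and $\Delta(\F)\le(1+o(p))\Delta^*(m)$. Then there is a set $U\subseteq[n]$ of size $u\ge t$ such that $\K=\binom Uk$ satisfies
\[
|\F\setminus\K|\le o(1)\,|\K\setminus\F|,
\]
and
\begin{equation}\label{eq:key}
\Delta(\F)\ge\left(1+(1-o(1))(u-t)p^2-o(p)\frac r{N_t}\right)\Delta^*(m).
\end{equation}
\end{proposition}

We assume the hypotheses of the proposition until its proof is complete. Put
\[
\tau=2^{1/k},\qquad\eta=k(\tau-1),\qquad\lambda^*=k(1-1/\tau),
\]
so that $0.6<\lambda^*<\ln2<\eta<0.8$.

\subsection{Almost every member of $\F$ is heavy}

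We have $N_u/N_n=\prod_{u<j\le n}(1-k/j)$. So $N_u/N_n=\frac12+o(1)$ if and only if $n/u=\tau+o(1/k)$. For such $u$,
\[
\sum_{u<j\le n}\frac{k^2}{(j-k)^2}=(1+o(1))\,k^2\left(\frac1u-\frac1n\right)=p\eta+o(p),
\]
and \eqref{eq:ratio} gives
\begin{equation}\label{eq:clique}
\frac{D_u}{D_n}=\frac{N_u}{N_n}\,(1-p\eta+o(p)).
\end{equation}
This applies to $u=t$. Writing $f=\one_{\F}$, we can therefore state our hypothesis as
\begin{equation}\label{eq:hyp}
Tf(A)\le\mu(1-p\eta)+o(p)\qquad\text{for all }A\in\F.
\end{equation}

Define the \emph{weight} of a point $i$ to be $z(i)=\PP(A\in\F\mid i\in A)/\mu$. Then $0\le z\le2$ and $\av(z)=1$. For every $\varphi:[n]\to\mathbb R$,
\begin{equation}\label{eq:marginals}
\EE[\varphi(A)\mid A\in\F]=k\av(z\varphi).
\end{equation}
Let $v=k\av((z-1)^2)$. By \eqref{eq:levelone}, we have $f_1(A)=c_0\mu(z(A)-k)$ and $v\le1$.

Call $A$ \emph{exceptional} if $|Tf(A)-\mu+\rho f_1(A)|>p^{5/4}$. By \eqref{eq:linearize}, the exceptional sets have density $O(p^{3/2})$. By \eqref{eq:hyp},
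\begin{equation}\label{eq:heavy}
z(A)\ge k+\eta-o(1)=k\tau-o(1)\qquad\text{for all non-exceptional }A\in\F.
\end{equation}
Take $\varphi=z-1$ in \eqref{eq:marginals}. By Cauchy--Schwarz, the exceptional sets contribute $o(1)$ to the left side. Hence
\begin{equation}\label{eq:v}
\eta-o(1)\le v\le1.
\end{equation}

Now use the coupling of Lemma~\ref{lem:coupling}. Let $\mathcal E$ be the event that $A$ is a non-exceptional member of $\F$ and $|\sum_{i\le k}z(X_i)-z(A)|\le p^{1/4}$.

\begin{lemma}\label{lem:event}
We have $\PP(\mathcal E)=\frac12+o(1)$, and $\sum_{i\le k}z(X_i)\ge k\tau-o(1)$ on $\mathcal E$. Moreover, if $k\av(\varphi^2)=O(1)$, then
\[
\EE\Big[\sum_{i\le k}\varphi(X_i)\Bigm|\mathcal E\Big]=k\av(z\varphi)+o(1).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:coupling}, applied to $z-1$, shows that $\mathcal E$ differs from $\{A\in\F\}$ by an event of probability $o(1)$. With \eqref{eq:heavy}, this gives the first two claims. For the third we may assume that $\av(\varphi)=0$, as $\av(z)=1$. Then $\varphi(A)$ is bounded in $L^2$, and it is within $o(1)$ of $\sum_{i\le k}\varphi(X_i)$ in $L^2$. The claim follows from \eqref{eq:marginals} and Cauchy--Schwarz.
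\end{proof}

\subsection{$\F$ has many unpopular points}\label{sec:unpopular}

A clique of density about $1/2$ gives weight zero to about $\lambda^*/p$ points. We show that $\F$ does approximately the same. We change the law of the $X_i$ in two ways, the first of which deletes the lightest points.

\begin{lemma}[Deleting light points]\label{lem:delete}
Let $0\le d\le1/2$, and let $B\subseteq[n]$ be such that $z\le d$ on $B$ and $z\ge d$ outside $B$. Put
\[
\lambda=p|B|,\qquad\xi=k\av(z\one_B),\qquad\pi(B)=\frac{1-\xi}{2(1-\lambda/k)^k}.
\]
If $\lambda\le\lambda^*$ and $\pi(B)\ge\theta$, then $d(\lambda^*-\lambda)=o(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:event}, given $\mathcal E$, the expected number of $i\le k$ with $X_i\in B$ is $\xi+o(1)$. So with probability at least $(1-\xi)/2-o(1)$, the event $\mathcal E$ holds and there is no such $i$. Thus $k$ independent uniform points of $[n]\setminus B$ have total weight at least $k\tau-o(1)$ with probability at least $\pi(B)-o(1)$.

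The mean weight outside $B$ is $(1-\xi/k)/(1-\lambda/k)$. Writing $q=1-d(1-\lambda/k)$, we obtain from Corollary~\ref{cor:tail} that
\[
\tau-d\le\tau\,(q-\xi/k)(1-\xi)^{-1/k}+o(1/k).
\]
As $\lambda(1+1/k)<\frac43\ln2<1$, we have $\xi\le d\lambda\le1-q$. Therefore
\[
(1-\xi)^{1/k}\ge1-\frac\xi{k(1-\xi)}\ge1-\frac\xi{kq}.
\]
So $\tau-d\le\tau q+o(1/k)$, which rearranges to $d\tau(\lambda^*-\lambda)\le o(1)$.
\end{proof}

The second change of measure multiplies the probability of a point of weight $x$ by $1+\sigma(x-1)$. Its effect is controlled by the function
\[
G(x)=x\ln\big(1+\sigma(x-1)\big)-\sigma(x-1).
\]

\begin{lemma}\label{lem:G}
For $0\le x\le2$,
\[
\sigma(x-1)^2+\big(1+\sigma(x-1)\big)\big(\tfrac12-x\big)_+\le M\,G(x).
\]
\end{lemma}

\begin{proof}
Differentiating with respect to $\sigma$ shows that $G(x)=(x-1)^2g(x)$, where
\[
g(x)=\int_0^\sigma\frac{1-y}{1+y(x-1)}\,dy
\]
is decreasing in $x$.

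For $x\ge1/2$ it suffices that $g(2)=2\ln(1+\sigma)-\sigma$ is at least $\sigma/M$. In the two rows of the table, $g(2)$ exceeds $0.3374$ and $0.3493$, while $\sigma/M$ is less than $0.3372$ and $0.3479$.

For $x<1/2$, put $a=1/(1-x)$. The left side of the inequality, divided by $(x-1)^2$, equals
\[
\sigma+(a-\sigma)(1-a/2)\le\sigma+(2-\sigma)^2/8.
\]
In the two rows this is less than $0.839$ and $0.872$. On the other hand, $Mg(\frac12)=2M(\sigma+\ln(1-\sigma/2))$ exceeds $0.841$ and $0.935$.
\end{proof}

\begin{lemma}[Tilting towards heavy points]\label{lem:tilt}
Let $Z=\{i:z(i)\le1/2\}$. Then $p|Z|\ge\lambda^*-o(1)$.
\end{lemma}

\begin{proof}
Suppose not, and pass to a subsequence on which $\lambda=p|Z|$ is at most $\lambda^*-\Omega(1)$. By Lemma~\ref{lem:delete} with $d=1/2$, we eventually have $\pi(Z)<\theta$.

For $Z\subseteq B\subseteq[n]$, define
\[
w=w_B=1+\sigma(z-1)\one_B,\qquad J(B)=\frac{\exp(k\av(z\ln w))}{2\av(w)^k}.
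\]
Since $\ln\av(w)\le\av(w-1)$, we have
\begin{equation}\label{eq:gain}
\ln(2J(B))\ge k\av(G(z)\one_B).
\end{equation}

We first find a set $B$ with $J(B)=\theta+o(1)$. Put $\xi=k\av(z\one_Z)$, so that $\xi\le\lambda/2<0.35$. We have $w_Z\le1$ and $\av(w_Z)=1-\sigma(\lambda-\xi)/k$. Hence
\[
\ln\frac{\pi(Z)}{J(Z)}\ge\ln(1-\xi)+\lambda-\sigma(\lambda-\xi)\ge\ln(1-\xi)+(2-\sigma)\xi\ge0,
\]
and so $J(Z)<\theta$. At the other extreme, \eqref{eq:gain}, Lemma~\ref{lem:G} and \eqref{eq:v} give $\ln(2J([n]))\ge\sigma\eta/M-o(1)$. For $k\le6$ we have $\eta>0.734$, so $\sigma\eta/M>0.247$, whereas $\ln(2\theta)<0.244$. For $k\ge7$ we have $\sigma\eta/M>0.2410$, whereas $\ln(2\theta)<0.2406$. Thus $J([n])>\theta$. Adding a point to $B$ changes $\ln J(B)$ by $O(p)$, so the desired set $B$ exists. Fix it.

Now choose $k$ independent points from the distribution proportional to $w$. We have $k\av((\ln w)^2)=O(v)=O(1)$. By Jensen's inequality and Lemma~\ref{lem:event}, these points have total weight at least $k\tau-o(1)$ with probability at least
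\[
\frac{\EE\big[\one_{\mathcal E}\prod_{i\le k}w(X_i)\big]}{\av(w)^k}
\ge\frac{\PP(\mathcal E)\exp\big(k\av(z\ln w)+o(1)\big)}{\av(w)^k}=J(B)+o(1).
\]
The same holds for the larger weight $\tilde z=\max\{z,\frac12\}$. Corollary~\ref{cor:tail} with $d=1/2$ gives
\[
\tau-\frac12\le\left(\frac{\av(w\tilde z)}{\av(w)}-\frac12\right)J(B)^{-1/k}+o(1/k).
\]
Writing $Q=\av(w\tilde z)\exp(-\av(z\ln w))$, we can rearrange this as
\begin{equation}\label{eq:Q}
\theta^{-1/k}-1\le2\tau(Q-1)+o(1/k).
\end{equation}

Next we bound $Q$ from above. We use in turn $\ln x\le x-1$, the inclusion $Z\subseteq B$, Lemma~\ref{lem:G} and \eqref{eq:gain}:
\begin{align*}
k\ln Q&\le k\av(w\tilde z-z-z\ln w)\\
&=k\av\Big(\big(\sigma(z-1)^2+w\,(\tfrac12-z)_+-G(z)\big)\one_B\Big)\\
&\le(M-1)\,k\av(G(z)\one_B)\\
&\le(M-1)\ln(2\theta)+o(1).
\end{align*}
Put $x=(M-1)\ln(2\theta)$ and $y=\ln(1/\theta)$. Then $(x,y)=(0.1827\ldots,\,0.4494\ldots)$ for $k\le6$, and $(x,y)=(0.2020\ldots,\,0.4525\ldots)$ for $k\ge7$. Since $x<y$ and $\sinh(a)/a$ is increasing for $a>0$, inequality \eqref{eq:Q} yields
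\[
1-o(1)\le2\tau\,\frac{e^{x/k}-1}{e^{y/k}-1}\le\frac{2x}y\exp\left(\frac{\ln2-(y-x)/2}k\right).
\]
The right side is less than $0.814\cdot1.206<0.99$ for $3\le k\le6$. It is less than $0.894\cdot1.085<0.98$ for $k\ge7$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:unpopular}
There is a set $Z_0\subseteq[n]$ with $p|Z_0|=\lambda^*+o(1)$ on which $z=o(1)$.
\end{corollary}

\begin{proof}
Fix a small $\beta>0$. Let $B$ consist of the $\lfloor(\lambda^*-\beta)/p\rfloor$ lightest points, and let $d$ be the largest weight in $B$. Lemma~\ref{lem:tilt} gives $d\le1/2$. Since $(1-\lambda^*/k)^k=1/2$, we have
\[
\pi(B)\ge\big(1-\tfrac12\ln2\big)(1-O(\beta))>\theta.
\]
So $d=o(1)$ by Lemma~\ref{lem:delete}. Now let $\beta$ tend to zero sufficiently slowly.
\end{proof}

\subsection{$\F$ is close to a clique}

Let $\K_0$ be the clique on $[n]\setminus Z_0$. It has density $\frac12+o(1)$. By \eqref{eq:marginals}, only an $o(1)$ fraction of the members of $\F$ meet $Z_0$. Hence $\|f-\one_{\K_0}\|=o(1)$.

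Let $z_0$ be the weight function of $\K_0$. It is zero on $Z_0$, and it equals $n/(n-|Z_0|)=\tau+o(1/k)$ elsewhere. Applying \eqref{eq:levelone} to $f-\one_{\K_0}$, we obtain
\begin{equation}\label{eq:close}
\av(z-z_0)=0,\qquad k\av((z-z_0)^2)=o(1).
\end{equation}
We also need information about each individual star.

\begin{lemma}\label{lem:stars}
For every $i\notin Z_0$, the family $\F\setminus\K_0$ has density $o(1)$ in the star at $i$. In particular, $z(i)\le\tau+o(1)$.
\end{lemma}

\begin{proof}
Let $A$ be a uniform $k$-set containing $i$, and let $j=|A\cap Z_0|$. By \eqref{eq:close} and Chebyshev's inequality, with probability $1-o(1)$ we have
\[
z(A)=z(i)+\tau(k-1-j)+o(1).
\]
Also, $A$ is exceptional with probability $O(p^{1/2})$. By \eqref{eq:heavy}, outside an event of probability $o(1)$,
\[
A\in\F\quad\Longrightarrow\quad z(i)\ge\tau(j+1)-o(1).
\]
Since $z(i)\le2$, this excludes $j\ge2$. As $k\ge3$, the event $j\ge2$ has probability bounded away from zero. So in fact $z(i)\le2-\Omega(1)$, which excludes $j=1$ as well. The last claim follows because $\PP(j=0)=\tau/2+o(1)$.
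\end{proof}

Fix a small $\gamma>0$, and let
\[
U=\{i:z(i)\ge\tau-\gamma\},\qquad u=|U|,\qquad\K=\binom Uk,\qquad\HH=\K\setminus\F,\qquad\OO=\F\setminus\K.
\]
Let $\kappa$, $\delta$ and $\omega$ be the densities of $\K$, $\HH$ and $\OO$.

The set $U$ is disjoint from $Z_0$, and by \eqref{eq:close} it misses only $o(1/p)$ other points. Hence $\kappa=\frac12+o(1)$ and $\delta+\omega=o(1)$. In the star at any point of $U$, the clique $\K$ has density $\tau/2+o(1)$, and $\OO$ has density $o(1)$ by Lemma~\ref{lem:stars}. It follows from the definition of $U$ that
\begin{equation}\label{eq:Hspread}
\HH\text{ has density at most }\gamma/2+o(1)\text{ in every star.}
\end{equation}

\begin{lemma}\label{lem:bootstrap}
We have $\omega\le o(1)\,\delta$.
\end{lemma}

\begin{proof}
Let $g=f-\one_{\K}$, so that $\EE g=\mu-\kappa=o(1)$ and $\|g\|^2=\delta+\omega$. Define $b$ as in \eqref{eq:levelone}. By Lemma~\ref{lem:stars} and the definition of $U$,
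\begin{equation}\label{eq:b}
b(i)\le o(1)\quad(i\in U),\qquad b(i)\le\frac{\tau-\gamma}2+o(1)\quad(i\notin U).
\end{equation}
Let $R=Tg-\EE g+\rho g_1$. By \eqref{eq:linearize}, the sets with $|R(A)|>\gamma p/10$ have density $O_\gamma(p^2(\delta+\omega))$.

Take $A\in\OO$ with $|R(A)|\le\gamma p/10$, and let $j=|A\setminus U|\ge1$. The number of members of $\K$ disjoint from $A$ is $\binom{u-k+j}k\ge D_u(1+jk/u)$. So \eqref{eq:clique} gives
\[
T\one_{\K}(A)\ge\kappa(1-p\eta)+jp\,(\tau/2-o(1)).
\]
Now $Tf=T\one_{\K}+\mu-\kappa-\rho g_1+R$. Comparing with \eqref{eq:hyp}, we find that
\[
b(A)\ge j\,(\tau/2-o(1))-\gamma/10.
\]
By \eqref{eq:b}, this forces $b(A\cap U)\ge\gamma/3$.

Put $\varphi=b\one_U-\av(b\one_U)$. Since $\av(b)=0$, Cauchy--Schwarz gives
\[
k\,|\av(b\one_U)|\le\big(p(n-u)\cdot k\av(b^2)\big)^{1/2}=o(1).
\]
Hence $\varphi(A)\ge\gamma/4$ for the sets $A$ above, while $\varphi\le\gamma/8$ on $[n]$ by \eqref{eq:b}. Also $k\av(\varphi^2)\le\delta+\omega$. By \eqref{eq:bennett}, these sets have density $O_\gamma((\delta+\omega)^2)$. Altogether,
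\[
\omega=O_\gamma\big((p^2+\delta+\omega)(\delta+\omega)\big)\le o(1)\,(\delta+\omega).\qedhere
\]
\end{proof}

\subsection{Calculating the maximum degree}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
The conclusions above hold for each fixed $\gamma$, so they also hold when $\gamma$ tends to zero sufficiently slowly. Choose $U$ in this way. The first inequality of the proposition is Lemma~\ref{lem:bootstrap}.

Since $\delta-\omega=(N_u-m)/N_n$, that lemma also gives $N_u\ge m$, so $u\ge t$. As $N_j-N_{j-1}\le pN_n$ for $j\le n$, it further gives
\begin{equation}\label{eq:delta}
\delta\le2\big(p(u-t)+r/N_t\big).
\end{equation}

Again let $g=f-\one_{\K}=\one_{\OO}-\one_{\HH}$. By \eqref{eq:Hspread} and Lemma~\ref{lem:CEFL}, the linear part of $\one_{\HH}$ has squared norm at most $o(1)\delta$. The linear part of $\one_{\OO}$ has squared norm at most $\omega$. Thus $\|g_1\|^2\le o(1)\delta$, and \eqref{eq:quadratic} gives
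\[
\langle g,Tg\rangle\ge(\mu-\kappa)^2-o(p)\delta.
\]

Put $d=D_u/D_n$. By \eqref{eq:ratio}, we have $d\le\kappa$. The function $T\one_{\K}$ equals $d$ on $\K$ and is at least $d$ elsewhere. Therefore
\begin{align*}
\langle f,Tf\rangle&=\langle\one_{\K},T\one_{\K}\rangle+2\langle g,T\one_{\K}\rangle+\langle g,Tg\rangle\\
&\ge\kappa d+2d(\mu-\kappa)+\frac d\kappa(\mu-\kappa)^2-o(p)\delta\\
&=\frac{d\mu^2}\kappa-o(p)\delta.
\end{align*}
The graph induced by $\F$ has average degree $D_n\langle f,Tf\rangle/\mu$, and $D_n=O(\Delta^*(m))$. So
\[
\Delta(\F)\ge\frac{mD_u}{N_u}-o(p)\,\delta\,\Delta^*(m).
\]
Finally, \eqref{eq:ratio} gives $mD_u/N_u\ge(1+(u-t)p^2)\Delta^*(m)$. Together with \eqref{eq:delta}, this proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails for some $\varepsilon$, then there is a sequence of counterexamples with $p\to0$, each satisfying $\Delta(\F)\le\Delta^*(m)$. Replace $n$ by the largest integer for which $N_n\le2m$. This leaves $\F$, $t$ and $r$ unchanged and does not increase $p$, so we still have counterexamples.

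Now $\frac12\le\mu\le\frac12+O(p)$, and Proposition~\ref{prop:key} applies. The inequality in the theorem follows from \eqref{eq:key}. If $r=0$, then \eqref{eq:key} also forces $u=t$. In that case $|\F\setminus\K|=|\K\setminus\F|$, so by the proposition both are zero, and $\F=\K$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}

Consider a sequence of minimizers with $p\to0$. By Lemma~\ref{lem:upper},
\begin{equation}\label{eq:minimizer}
\Delta(\F)\le(1+o(p^2))\Delta^*(m).
\end{equation}
This is the only property of $\F$ that we use. Enlarge $n$ as in the previous proof. Since $n$ stays between $t$ and $2t$, inequality \eqref{eq:minimizer} remains true.

Apply Proposition~\ref{prop:key}. As $r/N_t\le2p$, comparing \eqref{eq:key} with \eqref{eq:minimizer} shows that eventually $u=t$. Thus $|\K\setminus\F|=r+|\F\setminus\K|$, and the proposition gives $|\F\setminus\K|\le o(1)\,r$. This proves (i).

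For (ii), suppose in addition that $k^2/n\to0$, and put $L=\binom{t-1}{k-1}$. Then
\[
r<L,\qquad D_t/N_t=1-o(1),\qquad\binom{t-k}{k-1}=(1-o(1))L,\qquad p^2D_t=o(L).
\]
Since $\Delta^*(m)=D_t-rD_t/N_t$, inequality \eqref{eq:minimizer} gives
\[
\Delta(\F)\le D_t-r+o(L).
\]
On the other hand, a set $A\in\F\setminus\K$ is disjoint from at least $\binom{t-k+1}k=D_t+\binom{t-k}{k-1}$ members of $\K$. At most $r+o(L)$ of these are missing from $\F$. So $A$ has degree at least $D_t-r+(1-o(1))L$, which is impossible. Hence eventually $\F\subseteq\K$, as required.\qed

\section{Smaller densities, and the Erd\H{o}s matching conjecture}

The Erd\H{o}s Matching Conjecture says that a largest family with no $s+1$ pairwise disjoint members is a union of stars or a clique. It has recently been proved for all sufficiently large $n$ \cite{IKK}, following \cite{CSW}. We expect the same two constructions to govern the maximum degree problem at every density.

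Fix $\mu\in(0,1)$, put $\nu=1-\mu$, and let $p\to0$. The calculation leading to \eqref{eq:clique} applies at any fixed density. It shows that a clique or a union of stars, of density $\mu+o(1)$, satisfies $\Delta(\F)/D_n=|\F|/N_n-(h+o(1))p$, where $h$ is respectively
\[
h_{\rm clique}=k\big(\mu^{1-1/k}-\mu\big)\qquad\text{or}\qquad h_{\rm stars}=k\nu-(k-1)\nu^{1-1/k}.
\]
As $k\to\infty$, these tend to $\mu\ln(1/\mu)$ and $\nu(1+\ln\nu)$, which cross at $\mu\approx0.352$. So for large $k$, the constant $1/2$ in Theorem~\ref{thm:main} cannot be replaced by $0.35$. Our argument does not reach this crossing point, and we leave the following open.

\begin{conjecture}
Fix $\mu\in(0,1)$, and suppose that $k\ge3$, $k/n\to0$ and $m/\binom nk\to\mu$. Then the minimum of $\Delta(\F)$ over all $m$-element families $\F\subseteq\binom{[n]}k$ is
\[
\left(\frac m{\binom nk}-\big(\max\{h_{\rm clique},h_{\rm stars}\}+o(1)\big)\frac kn\right)\binom{n-k}k .
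\]
\end{conjecture}

Theorem~\ref{thm:main} and Lemma~\ref{lem:upper} prove this for $m\ge\frac12\binom nk$.

\begin{thebibliography}{99}

\bibitem{BDLST} J.~Balogh, S.~Das, H.~Liu, M.~Sharifzadeh and T.~Tran, Structure and supersaturation for intersecting families, arXiv:1802.08018.

\bibitem{bennett} G.~Bennett, Probability inequalities for the sum of independent random variables, \emph{J. Amer. Statist. Assoc.} 57 (1962), 33--45.

\bibitem{CEFL} H.~T.~Chau, D.~Ellis, E.~Friedgut and N.~Lifshitz, On the maximum degree of induced subgraphs of the Kneser graph, arXiv:2312.06370.

\bibitem{CSW} C.~Chi, S.~Sun and Y.~Wang, A proof of the Erd\H{o}s Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.

\bibitem{DGS} S.~Das, W.~Gan and B.~Sudakov, The minimum number of disjoint pairs in set systems and related problems, \emph{Combinatorica} 36 (2016), 623--660.

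\bibitem{FK} P.~Frankl and A.~Kupavskii, Maximal degrees in subgraphs of Kneser graphs, arXiv:2004.08718.

\bibitem{hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{huang} H.~Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture, \emph{Ann. of Math.} 190 (2019), 949--955.

\bibitem{IKK} E.~Iarovikova, M.~Koshelev, A.~Kupavskii, F.~Noskov, Y.~Shubin, G.~Sokolov, N.~Terekhov and A.~Tian, The Erd\H{o}s matching conjecture for large $n$, arXiv:2612.23446.

\bibitem{JS} S.~Jendrol' and I.~Schiermeyer, On a max-min problem concerning weights of edges, \emph{Combinatorica} 21 (2001), 351--359.

\bibitem{lovasz} L.~Lov\'asz, On the Shannon capacity of a graph, \emph{IEEE Trans. Inform. Theory} 25 (1979), 1--7.

\bibitem{LMS} T.~\L uczak, K.~Mieczkowska and M.~\v Sileikis, On maximal tail probability of sums of nonnegative, independent and identically distributed random variables, \emph{Statist. Probab. Lett.} 129 (2017), 12--16.

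\end{thebibliography}
\end{document}
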